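\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\rt}{\mathrm{t}}

\title{Convex Braced Polygons Beyond Minimal 3-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connelly, Jackson, Tanigawa and Zhang proved that a minimally 3-connected braced $n$-gon is globally rigid in every strictly convex position exactly when it has $n-2$ braces. We extend their theorem, and we show that it cannot be extended to all braced polygons. Suppose that a 3-connected braced $n$-gon has $n-2$ braces, and that the braces which are not needed for 3-connectivity do not cross each other. Then it is globally rigid in every strictly convex position if and only if it is super stable in every such position, if and only if it has no proper 3-connected sub-polygon. For arbitrary braced polygons, deciding whether all strictly convex realisations are infinitesimally rigid, convexly rigid, globally rigid, universally rigid or super stable is complete for the universal theory of the reals. This holds already with $n-1$ braces, and for the first two properties also with $n-2$ or $n-3$ braces. Finally, we give a strictly convex realisation of Gr\"unbaum's braced octagon that is not globally rigid.
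\end{abstract}

\section{Introduction}

\subsection{History}

Since Cauchy's theorem on convex polyhedra, convexity has served in rigidity theory as a substitute for genericity. A convexity hypothesis can be checked on the framework at hand, whereas a generic theorem says nothing about any particular framework. Some hypothesis is needed, since global rigidity of a given framework is NP-hard to decide \cite{Saxe}, and the stressed realisations of a graph obey a universality theorem \cite{Panina}.

In the plane, the basic result of this kind is due to Connelly \cite{Con}. If a strictly convex polygon with interior braces has an equilibrium stress that is positive on the boundary and negative on the braces, then it is super stable, and hence rigid in every dimension. Geleji and Jord\'an \cite{GJ} determined the generic rigidity circuits that have such a stress in every strictly convex position.

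Connelly, Jackson, Tanigawa and Zhang \cite{CJTZ} studied the corresponding questions for bar frameworks. For a braced polygon graph $G$ with $n$ vertices, consider the statements that \emph{all} strictly convex realisations of $G$ are
\begin{center}
\begin{tabular}{lll}
(a) infinitesimally rigid, & (b) convexly rigid, & (c) globally rigid,\\
(u) universally rigid, & (d) super stable. &
\end{tabular}
\end{center}
They proved that (a) and (b) are equivalent, so that
\begin{equation}\label{eq:chain}
\text{(d)}\Rightarrow\text{(u)}\Rightarrow\text{(c)}\Rightarrow\text{(b)}\Leftrightarrow\text{(a)}.
\end{equation}
Their main result \cite[Theorem 3.6]{CJTZ} concerns graphs that are \emph{minimally 3-connected}, meaning that $G$ is 3-connected and every brace is needed for this. For these graphs each of the five statements holds exactly when $G$ has $n-2$ braces. Other graphs were treated case by case, and one graph on eight vertices, which comes from a framework of Gr\"unbaum, was left undecided. They asked how (u) can be recognised, and whether (a) can be decided in polynomial time \cite[Questions 4.1 and 4.5]{CJTZ}.

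\subsection{Our results}

We examine what happens when minimal 3-connectivity is dropped. Call a brace of a 3-connected graph \emph{redundant} if the graph stays 3-connected without it.

In Section~\ref{sec:noncross} we allow redundant braces, provided that no two of them cross. For such graphs with at most $n-2$ braces, we show that (c), (u) and (d) are each equivalent to a combinatorial condition that can be tested in polynomial time: there are exactly $n-2$ braces, and no proper sub-polygon is 3-connected (Theorem~\ref{thm:A}). When there are no redundant braces, this is the criterion of \cite{CJTZ}.

In Section~\ref{sec:hard} we remove the hypothesis altogether, and show that then no efficient criterion exists unless $\mathrm{P}=\mathrm{NP}$. Each of the five properties is $\forall\R$-complete, even for 3-connected graphs with $n-1$ braces. Properties (a) and (b) are $\forall\R$-complete even for 3-connected generic rigidity circuits, and for minimally rigid graphs (Theorem~\ref{thm:B}). Here $\forall\R$ consists of the complements of the problems that reduce in polynomial time to the existential theory of the reals; it contains coNP. This answers the algorithmic question of \cite{CJTZ} in the negative, unless $\mathrm{P}=\mathrm{NP}$.

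In Section~\ref{sec:ex} we give a strictly convex realisation of Gr\"unbaum's octagon that is not globally rigid, which settles \cite[Question 4.2]{CJTZ}. It also shows that Theorem~\ref{thm:A} fails if a single pair of redundant braces may cross. We then show that Theorem~\ref{thm:A} yields superexponentially many graphs with property (d), while the minimally 3-connected case yields only exponentially many.

One case remains open. We do not determine the complexity of (c), (u) and (d) for graphs with exactly $n-2$ braces in which redundant braces cross.

\section{Convex Braced Polygons}\label{sec:defs}

A \emph{braced polygon graph} is a graph $G=(V,E)$ with a distinguished Hamilton cycle, its \emph{boundary}. The other edges are \emph{braces}. A \emph{chord} is any pair of vertices that are not consecutive on the boundary, and two chords \emph{cross} if their four ends alternate around it. For $n=|V|\ge4$, the graph is 3-connected if and only if every chord is crossed by a brace.

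A realisation $p:V\to\R^2$ is \emph{strictly convex} if the boundary is a convex polygon with all angles less than $\pi$. The counterclockwise ones form a connected open set $\cC\subset\R^{2n}$. Two realisations are \emph{equivalent} if their edges have the same lengths. The framework $(G,p)$ is \emph{convexly}, \emph{globally} or \emph{universally rigid} if $p$ is congruent to every equivalent realisation that is, respectively, strictly convex, in the plane, or in a space of any dimension. A globally rigid strictly convex framework with $n\geq 4$ is 3-connected, as otherwise we could reflect one side of an uncrossed chord.

For $v:V\to\R^2$, the \emph{strain} of a pair $ij$ is $\epsilon_{ij}(v)=(p_i-p_j)\cdot(v_i-v_j)$. We call $v$ a \emph{flex} if every edge has zero strain. The framework is \emph{infinitesimally rigid} if every flex is \emph{trivial}, that is, comes from an infinitesimal isometry. A \emph{stress} will always mean an equilibrium stress: a function $\omega:E\to\R$ with $\sum_e\omega_e\epsilon_e(v)=0$ for all $v$. We extend it by zero to non-edges. The space of stresses has dimension at least $|E|-(2n-3)$, with equality exactly when $(G,p)$ is infinitesimally rigid.

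The \emph{stress matrix} $\Omega$ is defined by $z^T\Omega z=\sum_{ij\in E}\omega_{ij}(z_i-z_j)^2$ for $z\in\R^V$. Its kernel contains the \emph{affine} vectors, obtained by evaluating an affine function at the points $p_i$. The framework is \emph{super stable} if some stress matrix is positive semidefinite of rank $n-3$, and every affine map preserving the edge lengths is an isometry. The second condition holds as soon as the edges have three different directions. A stress is \emph{proper} if it is positive on the boundary and negative on the braces.

A graph is a \emph{generic rigidity circuit} if it has $2n-2$ edges and every subgraph on $k$ vertices, $2\le k<n$, has at most $2k-3$ edges. Besides \eqref{eq:chain}, we use the following known results.

\begin{thm}\label{thm:known}
Let $G$ be a braced polygon graph with $n\ge4$ vertices.
\begin{enumerate}
\item[(i)] {\rm(Connelly \cite{Con}; see also \cite{CG})} A strictly convex realisation with a proper stress is super stable for that stress. Super stable frameworks are universally rigid.
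\item[(ii)] {\rm(\cite[Theorem 3.3]{CJTZ})} If $G$ is 3-connected, then some strictly convex realisation has a proper stress.
\item[(iii)] {\rm(\cite[Proposition 2.2]{CJTZ})} If $p$ affinely spans the plane and $v$ is a non-trivial flex of $(G,p)$, then $p+v$ and $p-v$ are equivalent and not congruent.
\item[(iv)] {\rm(Hendrickson \cite{Hen})} If a generic realisation of $G$ is globally rigid, then $G-e$ is generically rigid for every edge $e$. In particular $G$ has at least $2n-2$ edges, and it is a generic rigidity circuit if equality holds.
\end{enumerate}
\end{thm}

\section{Braced Polygons with Non-crossing Redundant Braces}\label{sec:noncross}

\begin{defn}
A brace $e$ of a 3-connected braced polygon graph $G$ is \emph{redundant} if $G-e$ is 3-connected, and \emph{essential} otherwise. A \emph{sub-polygon} of $G$ is an induced subgraph $K$, on at least four vertices, in which cyclically consecutive vertices are adjacent. The edges between consecutive vertices are the \emph{sides} of $K$, and they make $K$ a braced polygon graph. The \emph{pocket} of a side is the set of vertices of $G$ that it cuts off from $K$. We call $K$ \emph{proper} if $K\neq G$.
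\end{defn}

\subsection{Folding along a triangulation}

Our first tool extends Connelly's theorem by leaving the signs on a triangulation unrestricted. It is an infinitesimal form of the familiar fact that folding a convex sheet of paper cannot increase distances. A \emph{triangulation} consists of the boundary edges and a maximal set of non-crossing chords, its \emph{diagonals}. In a strictly convex position it is infinitesimally rigid and has no non-zero stress.

\begin{lem}\label{lem:fold}
Let $p$ be a strictly convex polygon with $n\ge4$ vertices and let $T$ be a triangulation. Let $\omega$ be a stress on the complete graph with $\omega_e\le0$ for all $e\notin T$, and put $N=\{e\notin T:\omega_e<0\}$. Then $\Omega$ is positive semidefinite. If every diagonal of $T$ is crossed by a member of $N$, then $\Omega$ has rank $n-3$ and $\omega$ is positive on the boundary.
\end{lem}

\begin{proof}
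Let $z\in\R^V$. As $T$ has no non-zero stress, there is a $v$ with $\epsilon_{ij}(v)=-(z_i-z_j)^2$ for all $ij\in T$. Extend $z$ and $v$ affinely over each triangle of $T$. On a triangle, the quadratic form $d\mapsto d\cdot(Dv\,d)+(\nabla z\cdot d)^2$ vanishes on the three edge directions, and so it is zero.

For a pair $ij$ put $\phi(s)=z(p_i+s(p_j-p_i))$. Integrating along the segment gives $\epsilon_{ij}(v)=-\int_0^1\phi'^2$. Hence
\[
\delta_{ij}:=-\epsilon_{ij}(v)-(z_i-z_j)^2=\int_0^1\phi'^2-\Big(\int_0^1\phi'\Big)^2\ge0,
\]
with equality exactly when $z$ has no crease along any diagonal crossed by $ij$. By equilibrium,
\[
z^T\Omega z=-\sum_e\omega_e\delta_e=\sum_{e\in N}|\omega_e|\,\delta_e\ge0 .
\]
If every diagonal is crossed by a member of $N$, this vanishes only for affine $z$, so the rank is $n-3$.

Keep this assumption, and let $xy$ be a boundary edge, lying in the triangle $xya$ of $T$. Then $T-xy$ consists of two parts hinged at $a$. Opening the hinge gives positive strain to every pair with ends in different parts, neither end being $a$, and zero strain to all other pairs. The only edge of $T$ with positive strain is $xy$. One of $xa$, $ya$ is a diagonal, and a member of $N$ that crosses it has positive strain. Equilibrium now gives $\omega_{xy}>0$.
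\end{proof}

\subsection{Stresses and sub-polygons}

\begin{lem}\label{lem:sides}
Let $G$ be a 3-connected braced polygon graph and $K$ a 3-connected sub-polygon. Then each side of $K$ is a boundary edge or a redundant brace of $G$.
\end{lem}

\begin{proof}
Let the side $xy$ be a brace. A chord $ab$ that crosses $xy$ has an end $a$ outside $K$. Since $K$ is 3-connected, it contains a path from $x$ to $y$ that avoids $b$ and the edge $xy$. Some edge of this path crosses $ab$. So every chord is crossed by a brace of $G-xy$.
\end{proof}

Suppose now that $G$ is 3-connected and that no two of its redundant braces cross. Fix a triangulation $T$ that contains all the redundant braces. Every edge of $G$ outside $T$ is then an essential brace. Call a non-zero stress \emph{admissible} if it is non-positive on all essential braces, and \emph{strictly admissible} if it is negative on all of them.

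\begin{lem}\label{lem:dich}
Let $\omega$ be an admissible stress of a strictly convex realisation $(G,p)$. Then either $\omega$ is strictly admissible and $(G,p)$ is super stable, or $G$ has a proper sub-polygon $K$ such that $(K,p)$ is super stable. In the second case $K$ is 3-connected.
\end{lem}

\begin{proof}
Define $N$ as in Lemma~\ref{lem:fold}. It is non-empty, since $T$ has no non-zero stress. Let $D$ be the set of diagonals of $T$ that are crossed by no member of $N$. They cut the polygon into cells, and they are crossed by no edge with non-zero stress.

If no stressed edge crosses a chord $xy$, then the stress on one side of $xy$ is out of equilibrium only at $x$ and $y$. The two residual forces have zero sum and zero moment, so a stress on the pair $xy$ cancels them. Applying this to all of $D$, we write $\omega=\sum_C\omega^C$, where $\omega^C$ is a stress on the complete graph of the cell $C$ and agrees with $\omega$ on the chords of $C$.

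If $C$ is a triangle then $\omega^C=0$. Otherwise Lemma~\ref{lem:fold} shows that $\omega^C$ has a positive semidefinite stress matrix of rank $|C|-3$ and is positive on the sides of $C$. Therefore $\omega$ is positive on the sides of every non-triangular cell. So these sides are edges of $G$, and each such cell induces a sub-polygon. This sub-polygon is super stable, since an end of one of its braces sees three edge directions.

There is a non-triangular cell because $N\ne\emptyset$. If $D\neq\emptyset$ we obtain the second alternative. If $D=\emptyset$ then $(G,p)$ is super stable, and so is $(G-e,p)$ for every brace $e$ with $\omega_e=0$. Such a brace is redundant, so $\omega$ is strictly admissible.
\end{proof}

\subsection{Folding the pockets}

The next lemma produces a second planar realisation by a degree argument, in the spirit of the parity argument in \cite{Hen}. It needs no assumption on redundant braces.

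\begin{lem}\label{lem:degree}
Let $G$ be a braced polygon graph with $n-2$ braces, and let $K$ be a proper sub-polygon with $k$ vertices and $2k-3$ edges. If some strictly convex realisation of $K$ is not infinitesimally rigid, then $G$ does not satisfy {\rm(c)}.
\end{lem}

\begin{proof}
Suppose that $G$ satisfies (c), and hence (a). Let $r$ be a counterclockwise strictly convex realisation of $K$ with a non-trivial flex $v$. Put $W=V\setminus V(K)$. Exactly $2|W|+1$ edges have an end in $W$.

Choose numbers $\lambda_w\in(0,1)$, $w\in W$, increasing counterclockwise along each pocket. For $u:V(K)\to\R^2$ and $\eta\ge0$, extend $u$ to $u^\eta:V\to\R^2$ as follows. If $w$ is in the pocket of the side $xy$, where $y$ follows $x$, put
\[
u^\eta_w=u_x+\lambda_w(u_y-u_x)+\eta\lambda_w(1-\lambda_w)(u_y-u_x)^\perp ,
\]
where $\perp$ is the clockwise quarter turn. This is linear in $u$. Fix $t_0>0$ such that $r+tv$ is strictly convex for $|t|\le t_0$. For small $\eta>0$ the same is true of $(r+tv)^\eta$. On each side $v$ agrees with a unique infinitesimal isometry, and $v^\eta$ moves the pocket of that side in $r^\eta$ by the same isometry.

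\emph{We can choose the $\lambda_w$ so that $v^0$ is not a flex of $(G,r^0)$.} Suppose not. Consider an edge joining the pockets of two different sides $xy$ and $x'y'$. Its strain under $v^0$ is the bilinear interpolation of $\epsilon_{xx'},\epsilon_{xy'},\epsilon_{yx'},\epsilon_{yy'}$, with the $\lambda$'s of its ends as parameters. So these four strains vanish, and the two pockets move by the same infinitesimal isometry. Likewise, if an edge joins the pocket of $xy$ to a vertex $a$ of $K$, then $\epsilon_{xa}=\epsilon_{ya}=0$, and $a$ moves by the isometry of that pocket. Thus $v^\eta$ is a non-trivial flex of $(G,r^\eta)$, contradicting (a).

Fix such $\lambda_w$. For $|t|\le t_0$ and $q:W\to\R^2$, let $\Phi(t,q)\in\R^{2|W|+1}$ record, for each edge with an end in $W$, its squared length in $(r-tv,q)$ minus its squared length in $(r+tv)^\eta$. The edges of $K$ have the same lengths in $r+tv$ and $r-tv$. So a zero of $\Phi$ is a pair of equivalent realisations of $G$.

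Choose a boundary edge $e$ with an end in $W$, and for $0\le s\le\eta$ let $\Phi_s$ be $\Phi$ with $s$ added to the coordinate of $e$. The zeros of all these maps lie in a fixed bounded set. For small $\eta$ they have two further properties.
\begin{itemize}
\item $\Phi_\eta$ has no zero. In $(r+tv)^\eta$ the boundary path around a pocket exceeds its side by $O(\eta^2)$. At a zero, the edge $e$ would be shortened by an amount of order $\eta$, violating the triangle inequality.
\item No $\Phi_s$ has a zero with $|t|=t_0$. Otherwise, letting $\eta\to0$, we get such a zero for $\eta=s=0$. Equality in the triangle inequality then forces $(r-tv,q)=(r-tv)^0$. So $r^0+tv^0$ and $r^0-tv^0$ are equivalent, which says that $v^0$ is a flex of $(G,r^0)$.
\end{itemize}
Hence $\Phi$ has Brouwer degree $0$ on the product of $(-t_0,t_0)$ and a large ball.

The point $(0,r^\eta|_W)$ is a zero of $\Phi$, and it is non-degenerate. Indeed, if $(\dot t,\dot q)$ is in the kernel of the derivative, then $(-\dot tv,\dot q)-\dot tv^\eta$ is a flex of $(G,r^\eta)$ which equals $-2\dot tv$ on $K$. It is trivial by (a), so $\dot t=0$, and then $\dot q=0$.

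Therefore $\Phi$ has another zero $(t,q)$. The realisation $(r-tv,q)$ is equivalent to the strictly convex realisation $(r+tv)^\eta$. They are not congruent: if $t\neq0$ this is Theorem~\ref{thm:known}(iii), and if $t=0$ they are distinct and agree on $K$. This contradicts (c).
\end{proof}

\subsection{First main theorem}

\begin{thm}\label{thm:A}
Let $G$ be a 3-connected braced polygon graph with $n\geq 4$ vertices and at most $n-2$ braces, in which no two redundant braces cross. The following are equivalent.
\begin{itemize}
\item[\rm(c)] Every strictly convex realisation of $G$ is globally rigid.
\item[\rm(u)] Every strictly convex realisation of $G$ is universally rigid.
\item[\rm(d)] Every strictly convex realisation of $G$ is super stable.
\item[\rm(f)] $G$ has $n-2$ braces, and no proper sub-polygon of $G$ is 3-connected.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:chain} it suffices to show that (f) implies (d) and that (c) implies (f). Let $\cO$ be the set of $p\in\cC$ that have a strictly admissible stress. It is non-empty by Theorem~\ref{thm:known}(ii). Every point of $\cC$ in the closure of $\cO$ has an admissible stress, namely a limit of such stresses of unit norm.

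\medskip\noindent\emph{(f) implies (d).} We follow the continuity argument of \cite[Lemma 3.2]{CJTZ}. By (f) and Lemma~\ref{lem:dich}, every admissible stress is strictly admissible and makes its framework super stable. In particular $\cO$ is closed in $\cC$.

Let $\omega$ be strictly admissible at $p$, and suppose that $\omega'$ is a stress independent of $\omega$. It is not supported on $T$, so we may assume that it is positive on some essential brace. Then some $\omega+t\omega'$ is admissible but not strictly admissible, which is impossible. So the stress space at $p$ is a line. As $G$ has $2n-2$ edges, $(G,p)$ is infinitesimally rigid, and the line varies continuously near $p$. Hence $\cO$ is open. Thus $\cO=\cC$, and (d) follows.

\medskip\noindent\emph{(c) implies (f).} By Theorem~\ref{thm:known}(iv), $G$ has $n-2$ braces and is a generic rigidity circuit. By (a), the stress space is a line depending smoothly on $p\in\cC$, so $\cO$ is open. Suppose that $G$ has a proper 3-connected sub-polygon $K$, with $k$ vertices.

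We first show that $\cO$ is not dense in $\cC$. By Theorem~\ref{thm:known}(ii), after adding thin pockets, there is an $r\in\cC$ at which $K$ has a proper stress $\omega$. Since $K$ has at most $2k-3$ edges, $(K,r)$ has a non-trivial flex $v$, which we extend by zero. Let $\omega(t)$ be a smooth family of stresses of $(G,r+tv)$ with $\omega(0)=\omega$. Regard $r$ and $v$ as $n\times2$ matrices. Differentiating the equilibrium equation at $t=0$ gives
\begin{equation}\label{eq:diff}
\dot\Omega r+\Omega v=0 .
\end{equation}
If $\dot\omega$ were supported on $K$, then $\operatorname{tr}(v^T\dot\Omega r)=\sum_e\dot\omega_e\epsilon_e(v)=0$, and so $\operatorname{tr}(v^T\Omega v)=0$. By Theorem~\ref{thm:known}(i), $v$ would be affine on $K$. But an affine flex of a framework with three edge directions is trivial. So $\dot\omega$ is non-zero on some edge not in $K$.

By \eqref{eq:diff}, $\dot\omega$ is in equilibrium at every vertex outside $K$. By Lemma~\ref{lem:sides}, $T$ contains the sides of $K$, so it triangulates each pocket together with its side. The vertices of a pocket can therefore be removed from $T$ one by one, each having degree two when it is removed. If $\dot\omega$ vanished on all essential braces not in $K$, this would show that it vanishes on all edges not in $K$.

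So $\dot\omega_e\ne0$ for an essential brace $e$ not in $K$, and $\omega_e(t)>0$ for small $t$ of a suitable sign. On the other hand $K$ has two crossing braces. One of them is essential in $G$, and $\omega(t)$ is negative on it. Thus $r+tv$ has no admissible stress, and is not in the closure of $\cO$.

It follows that the boundary of $\cO$ disconnects $\cC$. This boundary is semialgebraic, so it has dimension at least $2n-1$ (see \cite{BCR} for the facts on dimension used here). At each of its points there is an admissible stress that is not strictly admissible. By Lemma~\ref{lem:dich} there is a proper sub-polygon $K'$, with $k'$ vertices and $m'$ edges say, for which
\[
Z=\{p\in\cC:(K',p)\text{ is super stable}\}
\]
has dimension at least $2n-1$.

Consider the map that sends $p$ to the squared edge lengths of $K'$. Every point of $Z$ is critical, because $(K',p)$ has a non-zero stress. By Sard's theorem the image of $Z$ has dimension at most $m'-1$. By global rigidity the fibres in $Z$ have dimension at most $3+2(n-k')$. Hence $2n-1\le m'+2+2(n-k')$, that is, $m'\ge2k'-3$. Since $G$ is a circuit, $m'=2k'-3$. For $p\in Z$ the framework $(K',p)$ has a non-zero stress, so it is not infinitesimally rigid. Lemma~\ref{lem:degree} now contradicts (c).
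\end{proof}

A minimally 3-connected braced polygon graph has at most $n-2$ braces \cite[Lemma 3.2]{CJTZ}, and by Lemma~\ref{lem:sides} it has no proper 3-connected sub-polygon. For such graphs, (f) is therefore the brace count of \cite[Theorem 3.6]{CJTZ}.

\begin{rem}
Condition (f) can be tested in polynomial time. The redundant braces cut the polygon into faces. By Lemma~\ref{lem:sides}, a proper 3-connected sub-polygon is a union of faces that lies on one side of some redundant brace. To search a polygon $S$ that is a union of faces and has at least four vertices, look for a chord of $S$ crossed by no edge of $S$. If there is none, $S$ is 3-connected. If the chord is a redundant brace, split $S$ along it. Otherwise it is a chord of a single face, which lies in no 3-connected sub-polygon of $S$, and we delete that face. Then search the remaining pieces.
\end{rem}

\section{Arbitrary Braced Polygons}\label{sec:hard}

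We now encode a polynomial inequality in a braced polygon. The variables will be slopes of edges. A variable has many occurrences, and we cannot force the corresponding slopes to be equal. Instead we use the cyclic order to ensure that every discrepancy between them has the same effect on the inequality.

\subsection{Stresses as tensions}

Let $G$ be a braced polygon graph with a brace $gh$, and put $H=G-g-h$. The vertices of $H$ form two arcs, \emph{upper} and \emph{lower}, each of which we order from $g$ to $h$. An edge $uv$ of $H$ is \emph{transverse} if it joins the two arcs. Otherwise it is \emph{forward} at its earlier end and \emph{backward} at its later end. A vertex of $H$ is an \emph{$x$-vertex} if it is adjacent to $g$ but not $h$, a \emph{$y$-vertex} if it is adjacent to $h$ but not $g$, an \emph{anchor} if it is adjacent to both, and \emph{free} if it is adjacent to neither.

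Let $p$ be strictly convex. Choose affine functions $\alpha,\beta,\ell$ as follows. The function $\alpha$ vanishes at $g$ and $\beta$ vanishes at $h$, each is positive at all other vertices, and $\alpha(h)=\beta(g)=1$. The function $\ell$ vanishes at $g$ and $h$ and is positive on the upper arc. For vertices of $H$ put
\[
\hat x_v=\frac{\alpha(v)}{\ell(v)},\quad \hat y_v=\frac{\beta(v)}{\ell(v)},\quad x_v=|\hat x_v|,\quad y_v=|\hat y_v|,\quad
s_{uv}=\frac{|\hat y_u-\hat y_v|}{|\hat x_u-\hat x_v|}.
\]
We call $s_{uv}$ the \emph{slope} of $uv$. On either side of the line $gh$, the map $(x,y)$ is projective. It takes that part of the polygon to an unbounded convex polygon, with $g$ and $h$ at infinity on the positive $y$- and $x$-axes. So along each arc $x$ increases, $y$ decreases, and $y$ is a strictly convex function of $x$. We need three consequences of the definitions.
\begin{itemize}
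\item[(S1)] If $u<v\le u'<v'$ on one arc, then $s_{uv}>s_{u'v'}>0$.
\item[(S2)] A transverse edge has slope $(y_u+y_v)/(x_u+x_v)$. This decreases when either end is replaced by a later vertex.
\item[(S3)] Suppose that the vertices lie on a circle with diameter $gh$. Then we can choose the functions so that $\alpha\beta=\ell^2$ on the circle. Now $x$ parametrises each semicircle by $(0,\infty)$, we have $y=1/x$, and every edge of $H$ has slope $1/(x_ux_v)$.
\end{itemize}

\begin{defn}
A \emph{tension} is a function $X:E(H)\to\R$ such that, with $Y_e=s_eX_e$,
\begin{align}
\sum_{\text{forward}}X_e&=\sum_{\text{backward}}X_e+\sum_{\text{transverse}}X_e&&\text{at every $x$-vertex and every free vertex,}\label{eq:X}\\
\sum_{\text{backward}}Y_e&=\sum_{\text{forward}}Y_e+\sum_{\text{transverse}}Y_e&&\text{at every $y$-vertex and every free vertex.}\label{eq:Y}
\end{align}
\end{defn}

The following lemma is a projective version of the spider web principle of \cite{Con}; compare \cite{CW}.

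\begin{lem}\label{lem:tension}
The space of stresses of $(G,p)$ is isomorphic to the space of tensions. If $H$ is connected and a tension is positive on all of $E(H)$, then the corresponding stress matrix is positive semidefinite of rank $n-3$.
\end{lem}

\begin{proof}
A stress matrix is the same thing as a quadratic form on $\R^V$ that has the affine vectors in its kernel and has no term $z_uz_v$ for a non-edge $uv$. For $v\in V(H)$ put
\[
\zeta_v=z_v/\ell(v)-z_h\hat x_v-z_g\hat y_v .
\]
The map $z\mapsto\zeta$ is onto, has kernel spanned by $\alpha$ and $\beta$, and sends $\ell$ to the constant $1$. So the forms with the affine vectors in their kernel are exactly the sums $\sum w_{uv}(\zeta_u-\zeta_v)^2$ over pairs of vertices of $H$, and $w$ is unique. The coefficients of $z_uz_v$, $z_vz_h$ and $z_vz_g$ are non-zero multiples of
\[
w_{uv},\qquad \sum_uw_{uv}(\hat x_v-\hat x_u),\qquad\sum_uw_{uv}(\hat y_v-\hat y_u).
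\]
There is no condition on $z_gz_h$, since $gh$ is an edge. Hence the form is a stress matrix exactly when $w$ is supported on $E(H)$ and $X_{uv}=w_{uv}|\hat x_u-\hat x_v|$ is a tension. If $w$ is positive on the connected graph $H$, the form is non-negative and vanishes only for constant $\zeta$, that is, for affine $z$.
\end{proof}

A \emph{fork} is a free vertex with exactly three edges, one backward, one forward and one transverse. We denote them by subscripts $\rb,\rf,\rt$. By (S1) we have $s_\rb>s_\rf$. The solutions of \eqref{eq:X} and \eqref{eq:Y} at a fork are the multiples of the positive vector
\begin{equation}\label{eq:fork}
(X_\rb,X_\rf,X_\rt)=(s_\rt+s_\rf,\ s_\rt+s_\rb,\ s_\rb-s_\rf).
\end{equation}
A positive solution satisfies
\begin{equation}\label{eq:forkineq}
Y_\rt<s_\rb X_\rb<s_\rb X_\rf ,
\end{equation}
and the ratios of these three quantities tend to $1$ when $s_\rf/s_\rb\to0$ and $s_\rb/s_\rt\to0$.

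\subsection{A polynomial inequality}

It is known that a single strict polynomial inequality can be $\exists\R$-hard; see \cite{SS}. We need small coefficients and ordered variables, so we include a proof, which uses the standard device of repeated squaring. It rests on two published results.

First, the problem ETR-INV is $\exists\R$-complete \cite{AAM}. It asks whether a system of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$ and $\xi_i\xi_j=1$ has a solution in $[1/2,2]^\nu$. Second, suppose that an integer polynomial of degree $d$ in $m$ variables, with coefficients of bit size at most $\tau$, is positive on the simplex $\{z\ge0,\ \sum z_i\le1\}$. Then its minimum there is at least $2^{-(\tau+1)d^{m+1}}d^{-(m+1)d^{m+1}}$ \cite[Theorem 1]{JP}.

\begin{lem}\label{lem:poly}
The following problem is $\exists\R$-hard. The input consists of two non-empty lists $m_1,\dots,m_I$ and $m'_1,\dots,m'_J$ of monic monomials of degree four in $t_1,\dots,t_k$, with repetitions allowed. Writing $P=\sum m_i$ and $Q=\sum m_i'$, decide whether
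\begin{equation}\label{eq:star}
P(t)>Q(t)\quad\text{for some }t_1\ge t_2\ge\dots\ge t_k>0 .
\end{equation}
\end{lem}

\begin{proof}
Given an instance of ETR-INV, substitute $\xi_i=\frac12+3\nu z_i$ and add the equations $2\nu(z_i+z_i')=1$. Multiply all the equations by $4$ and let $F(z,z')$ be the sum of their squares. This is an integer polynomial of degree at most four with polynomially bounded coefficients. It has a zero on the simplex exactly when the instance is solvable, and at any zero the variables sum to $1/2$. By \cite{JP} we can compute a polynomially bounded $N$ such that $F\ge2^{-2^N}$ on the simplex if the instance is not solvable.

Add variables $z''_0,\dots,z''_N$, put $\delta_j=z_j''/4$, and consider
\[
f=F+4\sum_{j=1}^N(\delta_j-\delta_{j-1}^2)^2-\delta_N^2
\]
on the simplex in all the variables $z,z',z''$. If the instance is solvable, then taking $\delta_j=\delta_0^{2^j}$ with $\delta_0>0$ small gives $f<0$.

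Conversely, suppose that $f<0$ at some point. Then $F<\delta_N^2$ and $|\delta_j-\delta_{j-1}^2|<\delta_N/2$ for all $j$. If $\delta_j\ge\delta_N$, then $\delta_{j-1}^2\ge\delta_j/2$. Since $\delta_j\le1/4$, this gives $\delta_{j-1}\ge\delta_j$ as well as $2\delta_j\le(2\delta_{j-1})^2$. By downward induction, $2\delta_N\le(2\delta_0)^{2^N}\le2^{-2^N}$. So $F<2^{-2^N}$, and the instance is solvable.

Finally, let $k-1$ be the number of variables, and replace them by $(t_j-t_{j+1})/t_1$ for $1\le j<k$. This maps the set $t_1\ge\dots\ge t_k>0$ onto a dense subset of the simplex. Then $64t_1^4f$ is a quartic form with polynomially bounded integer coefficients. Write it as $Q-P$, adding $t_1^4$ to both sums so that neither is empty.
\end{proof}

\subsection{The construction}

Fix an input of Lemma~\ref{lem:poly}. We describe the graph $H$, the order of its vertices and their types. The types determine the edges at $g$ and $h$, and $gh$ is always an edge. Most vertices lie in \emph{blocks}: $U_0,U_1,\dots,U_k$, in this order on the upper arc, and $L$ on the lower arc. Block $U_j$ will represent $t_j$, where $t_0$ is an auxiliary variable.

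\medskip\noindent\textbf{Converters and splitters.} A \emph{converter} is an edge from an $x$-vertex to a later $y$-vertex in the same block. A \emph{splitter} is an edge from an $x$-vertex to a later free vertex, both in $U_0$.

We describe paths by words. The letter $U_j^+$ stands for a new converter in $U_j$ traversed from its $x$-end to its $y$-end, and $U_j^-$ for one traversed in the other direction. The letters $L^+$ and $L^-$ have the same meaning in $L$. Consecutive items of a word are joined by new edges. For a monomial written as $\mu=t_{j_1}\cdots t_{j_r}$, put
\[
[\mu]=L^-U_{j_1}^+\cdots L^-U_{j_r}^+,\qquad \langle\mu\rangle=U_{j_1}^+L^-\cdots U_{j_r}^+L^- .
\]

\medskip\noindent\textbf{Units.} A \emph{unit} has two $x$-vertices $A'<A$ on the lower arc before $L$, two $y$-vertices $B'<B$ on the upper arc after $U_k$, and the edges $AB$ and $A'B'$. It also has splitters $u_iv_i$ for $1\le i\le I$ and $u_i'v_i'$ for $1\le i\le J$, whose free ends are $v_i$ and $v'_i$. As an exception, $u_I$ and $u_J'$ are anchors instead of $x$-vertices. These pieces are connected by the following paths.
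\[
\begin{array}{llll}
\text{$P$-part:}& B\;U_1^-\;v_1,\quad & u_i\;L^+U_1^-\;v_{i+1}\ \ (i<I),\quad & v_i\;[t_1^{\,i}m_i]\;B'\ \ (i\le I);\\[4pt]
\text{$Q$-part:}& A\;L^+\;v_1', & u_i'\;L^+\;v_{i+1}'\ \ (i<J), & v_i'\;\langle m_i't_0^{\,i+1}\rangle\;A'\ \ (i\le J).
\end{array}
\]
In the last word the factors of $m_i'$ come first, so the first converter is not in $U_0$. The splitters $u_iv_i$ belong to the $P$-part and the $u'_iv'_i$ to the $Q$-part.

We take three disjoint units, sharing the blocks, and number them $1,2,3$. Their special vertices come in the orders $A_1',A_1,A_2',A_2,A_3',A_3$ and $B_1',B_1,B_2',B_2,B_3',B_3$.

Call a converter \emph{early} if it has sign $-$ in a $P$-part or sign $+$ in a $Q$-part. All other converters, and all splitters, are \emph{late}. Within each block the converters and splitters are listed one after another, without overlapping, and the early ones come first.

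\medskip\noindent\textbf{Closing edges.} Between $U_k$ and $B_1'$ put an $x$-vertex $u^*$ followed by a free vertex $v^*$. Add the four \emph{closing edges}
\[
u^*v^*,\qquad e_2=v^*B_1',\qquad v^*A_2',\qquad u^*A_3'.
\]
Then $v^*$ is a fork, and $u^*$ has one forward and one transverse edge.

\medskip\noindent\textbf{Outer edges.} Add an anchor at each end of each arc. Add further anchors at the end of the shorter arc until both arcs have the same number $M+1$ of vertices. Call all vertices so far \emph{inner}. There are $2M$ gaps between consecutive inner vertices. Number them alternately on the two arcs, starting on the upper arc.

In gap $i$ insert two free vertices $c_i<d_i$, and add the three boundary edges of that gap. Add the edges $d_ic_{i+1}$ for $i<2M$, an edge from $c_1$ to the last lower anchor, and an edge $e_1$ from $d_{2M}$ to the last upper anchor. These $8M+1$ edges are \emph{outer}. Every $c_i$ and $d_i$ is a fork.

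\medskip
This gives a braced polygon graph $G_2$, computable in polynomial time. Put $G_1=G_2-e_2$ and $G_0=G_1-e_1$. Both deleted edges are braces.

\begin{lem}\label{lem:count}
The graph $G_j$ has $2n-3+j$ edges.
\end{lem}

\begin{proof}
Give weight $2$ to a free vertex, weight $1$ to an $x$- or $y$-vertex, and weight $0$ to an anchor. Then $|E(G_2)|-(2n-3)$ equals $|E(H)|$ minus the total weight.

In a unit, a converter has weight $2$ and accounts for two edges: itself and the edge entering it. A splitter accounts for three edges: itself, the edge entering it, and the last edge of its path to $A'$ or $B'$. It has weight $3$, apart from the two splitters that contain an anchor, which have weight $2$. The vertices $A,A',B,B'$ have weight $4$ and account for two edges. So each unit contributes $0$. The closing edges contribute $4-3=1$, and the outer edges contribute $(8M+1)-8M=1$.
\end{proof}

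\subsection{Tensions in a unit}

Fix a strictly convex realisation and a unit. The following facts can be read off from the list of paths.
\begin{itemize}
\item Each $x$-vertex of the unit other than $A'$ has one forward edge and one other edge, which is backward or transverse. So $X$ is the same on both.
\item Each $y$-vertex of the unit other than $B'$ has one backward edge and one other edge, which is forward or transverse. So $Y$ is the same on both.
\item Each free vertex of the unit is a fork whose backward edge is its splitter. A fork $v_i$ is entered by its forward edge, and its path to $B'$ leaves by its transverse edge. A fork $v_i'$ is entered by its transverse edge, and its path to $A'$ leaves by its forward edge.
\item The edges of the $P$-part are backward at $B'$, and those of the $Q$-part are forward at $A'$.
\end{itemize}
Thus a converter of slope $s$ and sign $+$ turns the value $X$ on its entering edge into the value $Y=sX$ on its leaving edge. One with sign $-$ turns $Y$ into $X=Y/s$.

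Without $A'$ and $B'$ the unit is a tree. So the equations at its other vertices determine $X$ on all its edges except $A'B'$, as positive multiples of $X_{AB}$. Define positive numbers $\tilde P$ and $\tilde Q$ by letting $\tilde P\,Y_{AB}$ be the sum of $Y$ over the edges of the $P$-part at $B'$, and $\tilde Q\,X_{AB}$ the sum of $X$ over the edges of the $Q$-part at $A'$. They depend only on the slopes of the converters and of the edges at the forks. In particular they do not depend on the positions of $A,A',B,B'$.

If the closing and outer edges carry no tension, the equations at $A'$ and $B'$ are
\begin{equation}\label{eq:ends}
\tilde Q\,X_{AB}=X_{A'B'},\qquad \tilde P\,Y_{AB}=Y_{A'B'} .
\end{equation}
Hence a non-zero tension supported on the unit exists if and only if
\[
\Delta:=s_{A'B'}\tilde Q-s_{AB}\tilde P
\]
is zero.

To estimate $\tilde P$ and $\tilde Q$ we first make an ideal calculation. Suppose that all converters and splitters in $U_j$ had slope $t_j$, that those in $L$ had slope $\lambda$, and that equality held throughout \eqref{eq:forkineq}. Starting from $Y_{AB}=1$, the fork $v_i$ would have $X_\rf=\lambda^{i-1}/t_1^i$ and $Y_\rt=t_0X_\rf$. Its path would deliver to $B'$ the value
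\begin{equation}\label{eq:idealP}
\frac{t_0\lambda^{i-1}}{t_1^i}\cdot\frac{t_1^im_i(t)}{\lambda^{i+4}}=\frac{t_0}{\lambda^5}\,m_i(t).
\end{equation}
Starting from $X_{AB}=1$, the fork $v_i'$ would have $X_\rb=X_\rf=(\lambda/t_0)^i$. Its path would deliver to $A'$ the value
\begin{equation}\label{eq:idealQ}
\frac{\lambda^i}{t_0^i}\cdot\frac{m_i'(t)\,t_0^{i+1}}{\lambda^{i+5}}=\frac{t_0}{\lambda^5}\,m_i'(t).
\end{equation}

\begin{lem}\label{lem:delta}
If \eqref{eq:star} is false, then $\Delta>0$ for every unit in every strictly convex realisation. If \eqref{eq:star} is true, then there is a strictly convex realisation on a circle with $\Delta=0$ for all three units.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:star} is false, and take any strictly convex realisation. By (S1), the slopes of the converters and splitters decrease along each arc. So we can choose $t_0\ge t_1\ge\dots\ge t_k>0$ such that in $U_j$ the early slopes are at least $t_j$ and the late slopes are at most $t_j$. Choose $\lambda>0$ in the same way for $L$.

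In a $P$-part we multiply by late slopes and divide by early ones. At its forks, \eqref{eq:forkineq} gives $X_\rb<X_\rf$ and $Y_\rt<t_0X_\rf$. So the value delivered by each path is less than \eqref{eq:idealP}. In a $Q$-part we multiply by early slopes and divide by late ones. At its forks, $X_\rf>X_\rb>Y_\rt/t_0$. So the value delivered by each path is greater than \eqref{eq:idealQ}. Therefore
\[
\tilde P<t_0\lambda^{-5}P(t)\le t_0\lambda^{-5}Q(t)<\tilde Q .
\]
Also $s_{A'B'}>s_{AB}$ by (S2). Hence $\Delta>0$.

Suppose now that \eqref{eq:star} is true. By continuity, $P(t)>Q(t)$ for some $t_1>\dots>t_k>0$. We use the circle of (S3). Let $\eta>0$ be small. To begin with, put all of $U_j$ at $x=t_j^{-1/2}$ for $j\ge1$, all of $U_0$ at $x=\eta$, and all of $L$ at $x=\eta^2$. The formula $s_{uv}=1/(x_ux_v)$, and with it the expressions for $\tilde P$ and $\tilde Q$, extend continuously to this collapsed position.

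The converters and splitters now have exactly the ideal slopes, with $t_0=\eta^{-2}$ and $\lambda=\eta^{-4}$. Each fork of a unit has
\[
s_\rf=t_j^{1/2}\eta^{-1}\ \text{ for some $j\ge1$},\qquad s_\rb=\eta^{-2},\qquad s_\rt=\eta^{-3}.
\]
So the ratios in \eqref{eq:forkineq} tend to $1$ as $\eta\to0$. By \eqref{eq:idealP} and \eqref{eq:idealQ}, $\tilde P/\tilde Q\to P(t)/Q(t)>1$.

Fix $\eta$ with $\tilde P>\tilde Q$. Spread out each block slightly, in the prescribed order, keeping $\tilde P>\tilde Q$ in all three units. Then place the special vertices of each unit so that
\[
x_A/x_{A'}=x_B/x_{B'}=(\tilde P/\tilde Q)^{1/2}>1 .
\]
This is compatible with the prescribed order, since there is unlimited room before $L$ and after $U_k$. It gives $s_{A'B'}/s_{AB}=\tilde P/\tilde Q$, so $\Delta=0$. Insert the remaining vertices on the circle in their prescribed order.
\end{proof}

\begin{proposition}\label{prop:red}
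\begin{enumerate}
\item[(i)] If \eqref{eq:star} is false, then $G_0$ and $G_1$ satisfy {\rm(a)}, and $G_2$ satisfies {\rm(d)}.
\item[(ii)] If \eqref{eq:star} is true, then none of $G_0,G_1,G_2$ satisfies {\rm(a)}.
\item[(iii)] In both cases $G_0$ is generically minimally rigid, and $G_1$ is a 3-connected generic rigidity circuit.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first a strictly convex $p$ with $\Delta\ne0$ for all three units. A tension of $G_0$ is a tension of $G_2$ that vanishes on $e_1$ and $e_2$. By \eqref{eq:fork} it vanishes on all outer edges and on all closing edges. It then vanishes on each unit, because $\Delta\neq0$. By Lemmas~\ref{lem:tension} and~\ref{lem:count}, $(G_0,p)$ is infinitesimally rigid.

(i) By Lemma~\ref{lem:delta} the last paragraph applies to every strictly convex $p$, so $G_0$ and $G_1$ satisfy (a). We construct a positive tension of $G_2$.

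Put positive values on the closing edges that satisfy the equations at $u^*$ and $v^*$, and put zero on the outer edges. This changes one of the equations \eqref{eq:ends} in each unit. In unit 1 the closing edge is backward at $B'$, so a positive constant is added to the left side of the second equation. In units 2 and 3 it is transverse at $A'$, so a positive constant is added to the right side of the first. In each case, eliminating $X_{A'B'}$ shows that $\Delta X_{AB}$ must equal a positive constant. Since $\Delta>0$, there is a solution with $X_{AB}>0$, and the unchanged equation gives $X_{A'B'}>0$. We obtain a tension $X^1$ that is positive on every edge of $H$ except the outer edges, where it is zero.

As $(G_0,p)$ is infinitesimally rigid, $G_1$ has a tension $X^2$ with value $1$ on $e_1$. By \eqref{eq:fork} it is positive on all outer edges. So $X^1+\varepsilon X^2$ is positive on $E(H)$ for small $\varepsilon>0$. The graph $H$ is connected, and $G_2$ contains a triangle. By Lemma~\ref{lem:tension}, $(G_2,p)$ is super stable.

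(ii) At the realisation given by Lemma~\ref{lem:delta}, each unit supports a non-zero tension. So the stress space of $G_2$ has dimension at least $3$. Since $G_2$ has $2n-1$ edges, it is not infinitesimally rigid there, and neither are $G_1$ and $G_0$.

(iii) On the circle, moving the vertices $B_i$ slightly gives a realisation with $\Delta\ne0$ for all units. So $G_0$ is generically minimally rigid, and $G_1$ contains a generic rigidity circuit through $e_1$. This circuit has minimum degree at least three. Hence it contains all the outer edges, and so all vertices of $H$. The first upper anchor has degree three in $G_1$, so the circuit also contains $g$ and $h$. It therefore has $2n-2$ edges, and equals $G_1$.

A chord joining the two arcs is crossed by $gh$. Any other chord cuts off an interval of one arc. If the interval contains some $c_i$ or $d_i$, then the transverse edge at that vertex crosses the chord. Otherwise the interval is a single inner vertex, which has degree at least three, and any brace at it crosses the chord. So $G_1$ is 3-connected.
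\end{proof}

\subsection{Second main theorem}

\begin{thm}\label{thm:B}
For each of the properties {\rm(a)}, {\rm(b)}, {\rm(c)}, {\rm(u)} and {\rm(d)}, it is $\forall\R$-complete to decide whether a given braced polygon graph has the property. This remains true for 3-connected graphs with $n-1$ braces. For {\rm(a)} and {\rm(b)} it also remains true for 3-connected generic rigidity circuits, which have $n-2$ braces, and for generically minimally rigid graphs, which have $n-3$ braces.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:red} and \eqref{eq:chain}, the graph $G_2$ has all five properties if \eqref{eq:star} is false, and none of them if \eqref{eq:star} is true. It is 3-connected because $G_1$ is. Similarly, $G_1$ and $G_0$ satisfy (a) and (b) exactly when \eqref{eq:star} is false. Hardness now follows from Lemma~\ref{lem:poly}.

For membership in $\forall\R$, we express the failure of each property by an existential sentence of polynomial length. For (a), (b), (c) and (u), the sentence asserts that there is a strictly convex $p$ together with a non-trivial flex, or with an equivalent non-congruent realisation of the appropriate kind. For (u) it suffices to consider realisations in $\R^n$.

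A framework fails to be super stable in one of two ways. Either a non-zero quadratic form vanishes on all its edge vectors, which is an existential condition, or no stress matrix is positive definite modulo the affine vectors. A linear space of quadratic forms contains no positive definite form exactly when it is orthogonal to a non-zero positive semidefinite matrix. So the second case says that there are $z^1,\dots,z^n\in\R^V$, not all affine, with $\sum_l(z^l)^T\Omega z^l=0$ for every stress matrix $\Omega$. Equivalently, there are such $z^l$ and a $v$ with $\sum_l(z^l_i-z^l_j)^2=\epsilon_{ij}(v)$ for all $ij\in E$. This is again existential.
\end{proof}

In particular, none of the five properties has certificates that can be checked in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$. The same is true of their negations, unless $\mathrm{NP}=\exists\R$. The bound $n-3$ is best possible for (a) and (b), since a graph with fewer braces is not generically rigid.

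\section{Examples and Questions}\label{sec:ex}

\subsection{Gr\"unbaum's octagon}

The graph left undecided in \cite[Section 4.3]{CJTZ} has boundary $1,2,\dots,8$ and braces $14$, $58$, $48$, $36$, $27$, $26$.

\begin{proposition}\label{prop:grun}
This graph has a strictly convex realisation that is not globally rigid.
\end{proposition}

\begin{proof}
Let
\[
\begin{array}{llll}
p_1=(60,120),&p_2=(120,50),&p_3=(143,13),&p_4=(130,0),\\
q_1=(60,120),&q_2=(130,60),&q_3=(137,17),&q_4=(130,0).
\end{array}
\]
Put $p_{i+4}=-p_i$, and let $q_{i+4}$ be the reflection of $q_i$ in the vertical axis. Starting from $p_8$, the boundary vectors of $p$ are $(190,120)$, $(60,-70)$, $(23,-37)$, $(-13,-13)$, followed by their negatives. They turn clockwise, once around, so $p$ is strictly convex.

The map $i\mapsto i+4$ is an automorphism of the graph and acts by an isometry on each realisation. So it suffices to compare one edge from each orbit. In both $p$ and $q$ the squared lengths are
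\[
\begin{array}{c|cccccccc}
\text{edge}&12&23&34&45&14&36&26&48\\\hline
&8500&1898&338&50500&19300&73138&67600&67600
\end{array}
\]
However, $\|p_1-p_5\|^2=72000$ and $\|q_1-q_5\|^2=14400$.
\end{proof}

The redundant braces of this graph are $26$ and $48$. Indeed, deleting both leaves the graph of the cube, and every other brace has an end of degree three. By Lemma~\ref{lem:sides}, a proper 3-connected sub-polygon would be one of the four pentagons cut off by $26$ or $48$, and each of these has only one brace. So the graph satisfies (f) but not (c). Theorem~\ref{thm:A} therefore fails as soon as one pair of redundant braces is allowed to cross.

\subsection{Graphs covered by Theorem~\ref{thm:A}}

Take a triangulated $N$-gon, and attach a pocket with two vertices $c,d$ to each of its sides. Order the pockets arbitrarily, and join the vertex $d$ of each pocket to the vertex $c$ of the next. Join the first $c$ and the last $d$ to old vertices that are not on their own sides. The result has $n=3N$ vertices and $n-2$ braces.

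A chord between old vertices has pockets on both sides, so it is crossed by a brace joining two pockets. A chord at a new vertex is crossed by the side of its pocket, or by the brace at the other vertex of that pocket. So the graph is 3-connected. The new vertices have degree three, so all redundant braces belong to the old triangulation. A 3-connected sub-polygon must contain a new vertex. It then contains all neighbours of that vertex and, continuing in this way, all vertices. Thus (f) holds, and the graph satisfies (d).

This gives $2^{\Omega(n\log n)}$ circuits that are super stable in every strictly convex position. By contrast, the minimally 3-connected circuits have the unique interval property of Geleji and Jord\'an \cite{GJ}; see the appendix of \cite{CJTZ}. Such a graph is determined by an interval and by a sequence of vertices that is monotone up to an error of one, so there are only $2^{O(n)}$ of them. The gap observed for small $n$ in \cite[Question 4.4]{CJTZ} therefore grows superexponentially along $n=3N$.

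Properties (a) and (b) cannot be added to the list in Theorem~\ref{thm:A}. The hexagon with braces $14,25,36,13$ satisfies the hypotheses of that theorem and (f), so it satisfies (a). Now consider the heptagon with braces $14,25,36,16,37$. Only $16$ and $36$ can be redundant, and (f) fails because $\{1,\dots,6\}$ induces $K_{3,3}$. Any flex of the heptagon has zero strain on $13$, since the other five pairs in $\{1,3,6,7\}$ are edges. It is therefore a flex of the hexagon above, and so it is trivial. Thus the heptagon satisfies (a).

\subsection{Further questions}

A graph with property (c) has at least $n-2$ braces. Theorem~\ref{thm:B} covers $n-1$ braces, and Theorem~\ref{thm:A} covers $n-2$ braces when the redundant ones do not cross. This leaves the following.

\begin{question}
Can {\rm(c)}, {\rm(u)} and {\rm(d)} be decided in polynomial time for all braced polygon graphs with exactly $n-2$ braces?
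\end{question}

Gr\"unbaum's octagon was the natural candidate for a circuit that satisfies (c) but not (d). Proposition~\ref{prop:grun} rules it out.

\begin{question}
Are {\rm(c)} and {\rm(d)} equivalent for all braced polygon graphs with exactly $n-2$ braces?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek and T.~Miltzow, The art gallery problem is $\exists\R$-complete, \emph{J. ACM} 69 (2022); arXiv:1704.06969.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Con} R.~Connelly, Rigidity and energy, \emph{Invent. Math.} 66 (1982), 11--33.

\bibitem{CG} R.~Connelly and S.~D.~Guest, \emph{Frameworks, Tensegrities, and Symmetry}, Cambridge University Press, 2022.

\bibitem{CJTZ} R.~Connelly, B.~Jackson, S.~Tanigawa and Z.~Zhang, Globally rigid convex braced polygons, arXiv:2409.09465, 2024.

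\bibitem{CW} R.~Connelly and W.~Whiteley, Global rigidity: the effect of coning, \emph{Discrete Comput. Geom.} 43 (2010), 717--735.

\bibitem{GJ} J.~Geleji and T.~Jord\'an, Robust tensegrity polygons, \emph{Discrete Comput. Geom.} 50 (2013), 537--551.

\bibitem{Hen} B.~Hendrickson, Conditions for unique graph realizations, \emph{SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JP} G.~Jeronimo and D.~Perrucci, On the minimum of a positive polynomial over the standard simplex, \emph{J. Symbolic Comput.} 45 (2010), 434--442; arXiv:0906.4377.

\bibitem{Panina} G.~Panina, A universality theorem for stressable graphs in the plane, arXiv:1902.07212, 2019.

\bibitem{Saxe} J.~B.~Saxe, Embeddability of weighted graphs in $k$-space is strongly NP-hard, \emph{Proc. 17th Allerton Conference on Communication, Control and Computing} (1979), 480--489.

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}, Beyond the existential theory of the reals, \emph{Theory Comput. Syst.} 68 (2024).

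\end{thebibliography}

\end{document}
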